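\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\norm}[1]{\left\lVert {#1} \right\rVert}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\mac}[1]{^{\langle #1 \rangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Bounding the rank of Hermitian forms by slicing]
{Bounding the rank of Hermitian forms by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grundmeier, Lebl, and Vivas proved that the rank of a real-analytic Hermitian
form is controlled by the ranks of its restrictions to affine planes of a fixed
dimension. We give a short proof that uses only linear algebra and the identity
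theorem. If the restrictions of a form on $\C^n$ have rank at most $k$, the
proof shows that the form has rank at most $k^{n^2}$. The same method yields
their rigidity theorem for CR mappings of hyperquadrics, also for targets in
Hilbert space. A separate induction recovers their finer constants.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $r$ be a real-analytic function near the origin of $\C^n$, with expansion
\begin{equation} \label{eq:series}
r(z,\bar z) = \sum_{\alpha,\beta} c_{\alpha\beta} z^\alpha \bar z^\beta .
\end{equation}
For real-valued $r$ the matrix $C=[c_{\alpha\beta}]$ is Hermitian, and one
speaks of $r$ as a Hermitian form. The \emph{rank} of $r$ is the rank of $C$,
that is, the supremum of the sizes of its nonzero minors. It may be infinite.

Suppose that the complexified series converges on $U \times U^*$, where $U$ is
a convex open neighborhood of the origin and $U^* = \{ z : \bar z \in U\}$.
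Denote by $G_{m,n}$ the set of affine complex subspaces of $\C^n$ of dimension
$m$, which we call \emph{$m$-planes}. If $L \in G_{m,n}$ meets $U$, then
$\rank r|_L$ is the rank of $r \circ E$, where $E \colon \C^m \to L$ is an
affine isomorphism with $E(0) \in U$. Planes that miss $U$ are ignored.

The subject of this paper is the following theorem of Grundmeier, Lebl, and
Vivas \cite[Theorem~1.1]{GLV}. They state it as the existence of a function
$R_{m,n}$ with $\rank r \leq R_{m,n}(k)$, and we state it with an explicit one.

\begin{thm} \label{thm:main}
Let $1 \leq m \leq n-1$, and let $r$ and $U$ be as above. If
\begin{equation}
k = \sup_{L \in G_{m,n}} \rank r|_L
\end{equation}
is finite, then $r$ has finite rank, and $\rank r \leq k^{n^2}$.
\end{thm}

The version for polynomials that are bihomogeneous, meaning homogeneous of the
same degree in $z$ and in $\bar z$, is \cite[Theorem~1.2]{GLV}.

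\begin{thm} \label{thm:homog}
Let $1 \leq m \leq n-1$. If a bihomogeneous polynomial $r$ on $\C^{n+1}$ has
rank at most $k$ on every linear subspace of dimension $m+1$, then
$\rank r \leq k^{n^2}$.
\end{thm}

The original proof rests on Green's hyperplane restriction theorem
\cite{Green}. To pass from polynomials to power series, it treats $C$ as a
trace-class operator and establishes an affine analogue of Galligo's theorem on
generic initial monomials, later extended in \cite{GL}. Gao and Ng
\cite{GN:hyperplane} obtained a restriction theorem for local holomorphic
mappings from Green's theorem, an identity for Macaulay representations, and
truncation of Taylor series. Their result can replace the Galligo step, and
this is the shortest earlier route to Theorem~\ref{thm:main} that we know. For
mappings that send $m$-planes into spaces of small dimension, a direct argument
is given by Gao \cite[Lemma~5.1]{Gao}.

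Our proof needs neither Green's theorem nor any combinatorics of monomials,
because it works with the values of $r$ in place of the coefficients. The idea
is visible in two variables. Suppose that a holomorphic mapping spans at most
$k$ dimensions on each horizontal line and on each vertical line. Then $k$
well-chosen vertical lines cut a spanning set out of all the horizontal lines
in some open strip. The mapping therefore spans at most $k^2$ dimensions. This
step is in the spirit of the classical interpolation proof that a separately
polynomial function is a polynomial; see \cite{Palais}. We apply it to
$r(z,\bar w)$, first in $z$ and then in $w$. The plan of polarizing and then
treating the two variables in turn is taken from \cite{GLV}.

The rank bound was devised in order to study CR mappings between the
hyperquadrics
\begin{equation}
Q(a,b) = \bigl\{ (z',z'') \in \C^a \times \C^b :
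\norm{z'}^2 - \norm{z''}^2 = 1 \bigr\} .
\end{equation}
Baouendi and Huang \cite{BH} and Baouendi, Ebenfelt, and Huang \cite{BEH}
described these mappings when the signature of the target is close to that of
the source. For arbitrary signature of the target one has the following result,
which contains \cite[Theorem~1.3]{GLV}.

\begin{thm} \label{thm:rigidity}
Let $a \geq 2$ and $b \geq 1$, and let $V \subset Q(a,b)$ be a nonempty
connected open set. If $\varphi \colon V \to Q(A,B)$ is a real-analytic CR
mapping whose image lies in no complex hyperplane, then $A \leq (B+1)^{a+b}$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:homog} are proved in sections
\ref{section:setup}--\ref{section:forms}, and Theorem~\ref{thm:rigidity} in
section~\ref{section:cr}. The bounds stated above are larger than those
produced by Green's theorem. Section~\ref{section:constants}, on which nothing
else depends, shows how to recover the finer bounds.

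\section{The basic setup} \label{section:setup}

Let $S$ be any set and $\C^S$ the vector space of all functions on $S$. Let
$U \subset \C^n$ be open and connected. We call $F \colon U \to \C^S$
\emph{holomorphic} if $z \mapsto F(z)(s)$ is holomorphic for each $s \in S$.
For $X \subset \C^n$ put
\begin{equation}
d_F(X) = \dim \spn F(X \cap U) .
\end{equation}
By linear algebra, $d_F(X) \leq k$ if and only if
\begin{equation} \label{eq:minor}
\det \bigl[ F(z_i)(s_j) \bigr]_{i,j=0}^k = 0
\qquad \text{for all } z_0,\ldots,z_k \in X \cap U
\text{ and } s_0,\ldots,s_k \in S .
\end{equation}
These determinants are holomorphic in the points $z_i$. Continuity and the
identity theorem give two consequences.
\begin{enumerate}
\item[(a)] Linearly independent values $F(z_1),\ldots,F(z_\ell)$ remain
independent when the points are moved slightly.
\item[(b)] $d_F(U') = d_F(U)$ for every nonempty open set $U' \subset U$.
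\end{enumerate}
We also use \emph{polarization}. Let $\Omega$ and $\Omega'$ be convex open sets
in $\C^N$ that intersect, and let $\Phi(x,y)$ be a holomorphic function of
$(x,\bar y)$ for $x \in \Omega$ and $y \in \Omega'$. If $\Phi(x,x)=0$ on
$\Omega \cap \Omega'$, then $\Phi \equiv 0$. Indeed, the Taylor coefficients of
$\Phi$ at a point of the diagonal are those of $\Phi(x,x)$ in $x$ and $\bar x$.

Now let $r$ be as in the introduction. We use only that it is holomorphic on
$U \times U^*$ and that $U$ is convex. For $X, Y \subset \C^n$ define
\begin{equation}
\rho(X,Y) = \rank \bigl[ r(z,\bar w) \bigr]_{z \in X \cap U,\; w \in Y \cap U} .
\end{equation}
This is the dimension of the span of the rows, and also of the span of the
columns.

\begin{lemma} \label{lemma:values}
We have $\rank r = \rho(U,U)$, and $\rank r|_L = \rho(L,L)$ for every plane $L$
that meets $U$.
\end{lemma}

\begin{proof}
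Let $F(z) = r(z,\cdot) \in \C^{U^*}$. Let $W$ be the span of the values of $F$,
and $W'$ the span of the derivatives $\partial^\alpha F(0)$. Then
$\dim W = \rho(U,U)$. Row $\alpha$ of $C$ lists the Taylor coefficients of the
function $\partial^\alpha F(0)/\alpha!$, so $\dim W' = \rank C$.

Finite-dimensional spaces of functions are closed under pointwise limits. Thus
if $\dim W < \infty$, difference quotients show that $W' \subset W$. If
$\dim W' < \infty$, Taylor's formula shows that $F(z) \in W'$ for $z$ near $0$,
and $\dim W \leq \dim W'$ by (b). Hence $\dim W = \dim W'$. The second
assertion is the first one for $r \circ E$ on $E^{-1}(U)$.
\end{proof}

In particular, these ranks do not depend on the point of expansion or on $E$.

\section{The slicing lemma} \label{section:slicing}

\begin{lemma} \label{lemma:slicing}
Let $U \subset \C^n$ be open and connected, and let $F \colon U \to \C^S$ be
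holomorphic. If $d_F(L) \leq k$ for every complex line $L$ parallel to a
coordinate axis, then $d_F(U) \leq k^n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being the hypothesis. By (b) we may
assume that $U = D \times D'$, where $D$ is a disc and $D' \subset \C^{n-1}$ is
a polydisc. Choose $y_0 \in D'$ so that $\ell = d_F(D \times \{y_0\}) \leq k$
is as large as possible, and choose $x_1,\ldots,x_\ell \in D$ so that the
vectors $F(x_i,y_0)$ are independent.

By (a), the vectors $F(x_i,y)$ are independent for all $y$ in a neighborhood
$D''$ of $y_0$. Since $\ell$ is maximal, they span $F(D \times \{y\})$.
Therefore
\begin{equation}
F(D \times D'') \subset \sum_{i=1}^{\ell} \spn F\bigl( \{x_i\} \times D' \bigr) .
\end{equation}
Each summand has dimension at most $k^{n-1}$ by induction. By (b),
$d_F(U) = d_F(D \times D'') \leq k^n$.
\end{proof}

\section{Restrictions of Hermitian forms} \label{section:forms}

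The hypothesis of Theorem~\ref{thm:main} concerns $r(z,\bar w)$ with $z$ and
$w$ in the same plane. Polarization lets the two planes move independently.

The affine maps $E \colon \C^m \to \C^n$ form a complex vector space. For a
finite list $t = (t_0,\ldots,t_k)$ of points of $\C^m$, put
\begin{equation}
\Omega_t = \{ E : E(t_i) \in U \text{ for all } i \} .
\end{equation}
As $U$ is convex and open, so is $\Omega_t$. It contains the constant maps into
$U$, so any two such sets intersect.

\begin{lemma} \label{lemma:polar}
If $\rho(L,L) \leq k$ for all $L \in G_{m,n}$, then $\rho(L,L') \leq k$ for all
$L, L' \in G_{m,n}$.
\end{lemma}

\begin{proof}
Every minor of size $k+1$ of the matrix defining $\rho(L,L')$ is a value of one
of the functions
\begin{equation}
\Phi(E,E') = \det \Bigl[ r\bigl( E(t_i), \overline{E'(t'_j)} \bigr)
\Bigr]_{i,j=0}^k ,
\qquad E \in \Omega_t, \quad E' \in \Omega_{t'} .
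\end{equation}
Such a function is holomorphic in $(E,\overline{E'})$. The image of any $E$
lies in an $m$-plane, so $\Phi(E,E)=0$ by hypothesis. By polarization,
$\Phi \equiv 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every line lies in an $m$-plane. Hence Lemmas \ref{lemma:values} and
\ref{lemma:polar} give $\rho(L,L') \leq k$ for all lines $L$ and $L'$. Fix $L'$
and apply Lemma~\ref{lemma:slicing} to the rows, that is, to the mapping
$z \mapsto \bigl( r(z,\bar w) \bigr)_{w \in L' \cap U}$. We obtain
\begin{equation}
\rho(U,L') \leq k^n \qquad \text{for every line } L' .
\end{equation}
Now apply Lemma~\ref{lemma:slicing} to the conjugated columns, that is, to the
holomorphic mapping $w \mapsto \bigl( \overline{r(z,\bar w)} \bigr)_{z \in U}$.
We obtain $\rank r = \rho(U,U) \leq (k^n)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
Setting $z_0=1$ gives a polynomial $r_0$ on $\C^n$ with the same coefficients
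as $r$, and hence the same rank. In the same way, $r_0|_L$ for $L \in G_{m,n}$
has the same rank as the restriction of $r$ to the $(m+1)$-dimensional span of
$\{1\} \times L$. Apply Theorem~\ref{thm:main} to $r_0$.
\end{proof}

\section{CR mappings of hyperquadrics} \label{section:cr}

Let $a \geq 2$ and $b \geq 1$, and put $n = a+b$ and $m = \min(a-1,b) \geq 1$.
As in \cite[\S 6]{GLV}, we first estimate a mapping on the $m$-planes inside
$Q(a,b)$ and then pass to all $m$-planes. The passage is a known uniqueness
argument; compare also \cite[Proposition~2.6]{GN:orthogonal}.

\begin{lemma} \label{lemma:quadric}
Let $U \subset \C^n$ be a convex open set that meets $Q(a,b)$, and let
$F \colon U \to \C^S$ be holomorphic. If $d_F(L) \leq k$ for all $m$-planes
$L \subset Q(a,b)$, then $d_F(L) \leq k$ for all $L \in G_{m,n}$.
\end{lemma}

\begin{proof}
By \eqref{eq:minor}, we must show that each holomorphic function
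\begin{equation} \label{eq:Phi}
\Phi(E) = \det \bigl[ F(E(t_i))(s_j) \bigr]_{i,j=0}^k ,
\qquad E \in \Omega_t ,
\end{equation}
vanishes identically. Write $Q(a,b) = \{ z : h(z,z) = 1 \}$ with $h$ Hermitian,
and take $p \in U \cap Q(a,b)$. On the $h$-orthogonal complement of $p$ the
form has signature $(a-1,b)$. This complement therefore contains independent
vectors $u_1,\ldots,u_m$ with all $h(u_i,u_j)=0$. The map
$E_0(\tau) = p + \sum \tau_j u_j$ parametrizes an $m$-plane in $Q(a,b)$, and
after shrinking the $u_j$ it belongs to $\Omega_t$.

Let $\mathfrak{u}$ be the real vector space of $h$-skew-adjoint matrices. For
$X \in \mathfrak{u}$ the map $e^X$ preserves $Q(a,b)$, so
$\Phi(e^X \circ E_0) = 0$ for small $X \in \mathfrak{u}$. This expression is
holomorphic in $X$, and $\mathfrak{u} \oplus i\mathfrak{u}$ is the space of all
matrices. Hence it vanishes for all small $X$. Because $p,u_1,\ldots,u_m$ are
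independent, the maps $e^X \circ E_0$ fill a neighborhood of $E_0$. As
$\Omega_t$ is connected, $\Phi \equiv 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Write $\varphi = (f,g)$ with values in $\C^A \times \C^B$. A real-analytic CR
function on a real-analytic hypersurface is locally the restriction of a
holomorphic function \cite[\S 1.7]{BER}. So $f$ and $g$ extend holomorphically
to a ball $U$ centered at a point of $V$, with $U \cap Q(a,b) \subset V$.

Let $L \subset Q(a,b)$ be an $m$-plane. On $L \cap U$ we have
$\norm{f}^2 = 1 + \norm{g}^2$, and polarization gives
\begin{equation}
\langle f(z), f(w) \rangle = 1 + \langle g(z), g(w) \rangle ,
\qquad z, w \in L \cap U .
\end{equation}
Thus every Gram matrix of values of $f$ on $L \cap U$ has rank at most $B+1$,
which means that $d_f(L) \leq B+1$. By Lemma~\ref{lemma:quadric} this holds for
all $m$-planes, and so for all lines. Lemma~\ref{lemma:slicing} gives
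$d_f(U) \leq (B+1)^n$.

If $A > (B+1)^n$, then $\langle f, c \rangle = 0$ on $U$ for some $c \neq 0$.
By real-analyticity this equation holds on all of $V$, and $\varphi(V)$ lies in
a hyperplane, contrary to the hypothesis.
\end{proof}

The proof does not use that $A$ is finite. Define $Q(\infty,B)$ by taking $z'$
in $\ell^2$, and, as in \cite[\S 7]{GLV}, consider mappings that are
holomorphic near $V$. We recover the rigidity result of that section.

\begin{cor}
Let $V$ be as in Theorem~\ref{thm:rigidity}. If $B$ is finite, then every
real-analytic CR mapping from $V$ to $Q(\infty,B)$ has its image in a complex
hyperplane.
\end{cor}

\section{Finer constants} \label{section:constants}

For $m \geq 1$, each integer $k \geq 1$ has a unique Macaulay representation
\begin{equation}
k = \sum_{i=\delta}^m \binom{a_i}{i} ,
\qquad a_m > \cdots > a_\delta \geq \delta \geq 1 .
\end{equation}
Put $k\mac{m} = \sum_i \binom{a_i+1}{i+1}$ and $0\mac{m} = 0$. Integers are
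ordered lexicographically by their representations \cite[\S 4.2]{BrH}, so
$k\mac{m}$ is strictly increasing in $k$.

The next statement is the restriction theorem of Gao and Ng
\cite[Theorem~2.3]{GN:hyperplane}, with no prior assumption of finite
dimension. We prove it by running Green's induction with two hyperplanes
\cite{Green} directly on the values of the mapping.

\begin{prop} \label{prop:sharp}
Let $m \geq 1$, let $U \subset \C^{m+1}$ be convex and open, and let
$F \colon U \to \C^S$ be holomorphic. If $d_F(H) \leq k$ for every hyperplane
$H$, then $d_F(U) \leq k\mac{m}$.
\end{prop}

\begin{proof}
We use induction on $m$ and, for fixed $m$, on $k$. We may assume that
$d_F(H) = k \geq 1$ for some $H$. Put $k' = \sum_i \binom{a_i-1}{i-1} \geq 1$.

We claim that $d_F(P) \geq k'$ for some $(m-1)$-plane $P \subset H$. If $m=1$,
then $k'=1$, and any point of $H \cap U$ where $F \neq 0$ will do. If
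$m \geq 2$ and the claim fails, induction on $m$ gives
$k \leq (k'-1)\mac{m-1}$. This is impossible: for $\delta \geq 2$ we have
$(k')\mac{m-1} = k$, and for $\delta = 1$ we have $(k'-1)\mac{m-1} = k - a_1$.

By Lemma~\ref{lemma:slicing}, the span of $F(U)$ has finite dimension. Let $G$
be $F$ followed by the quotient map modulo $\spn F(H \cap U)$, so that
$d_F(U) = k + d_G(U)$. Take a hyperplane $H_0 \neq H$ containing $P$. For
hyperplanes $H'$ near $H_0$, the plane $H' \cap H$ is near $P$, and
$d_F(H' \cap H) \geq k'$ by (a). Hence
\begin{equation}
d_G(H') \leq d_F(H') - d_F(H' \cap H) \leq k - k'
= \sum_i \binom{a_i-1}{i} .
\end{equation}
The determinants \eqref{eq:Phi} of size $k-k'+1$ for $G$ therefore vanish near
any parametrization of $H_0$ in $\Omega_t$, and so on all of $\Omega_t$. Thus
$d_G(H') \leq k-k'$ for every hyperplane $H'$. The last sum, with its zero
terms removed, is the Macaulay representation of $k-k'$. Induction on $k$ now
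gives
\begin{equation*}
d_F(U) \leq k + (k-k')\mac{m}
= \sum_i \binom{a_i}{i} + \sum_i \binom{a_i}{i+1} = k\mac{m} . \qedhere
\end{equation*}
\end{proof}

Let $\kappa_{m,n}(k)$ be the result of applying
$\langle m \rangle, \langle m+1 \rangle, \ldots, \langle n-1 \rangle$ to $k$ in
turn. By repeated use of the proposition, a bound $k$ for $d_F$ on all
$m$-planes of $\C^n$ implies $d_F(U) \leq \kappa_{m,n}(k)$. Using this in place
of Lemma~\ref{lemma:slicing} in sections \ref{section:forms} and
\ref{section:cr}, we obtain the following.

\begin{cor} \label{cor:constants}
In Theorems \ref{thm:main} and \ref{thm:homog} we have
$\rank r \leq \kappa_{m,n}\bigl(\kappa_{m,n}(k)\bigr)$. In
Theorem~\ref{thm:rigidity} with $a > b$ we have $A \leq \kappa_{b,a+b}(B+1)$.
\end{cor}

\begin{remark}
The constants in \cite{GLV} are compositions of numbers $K_n(k)$ that bound the
dimension of a space of polynomials on $\C^n$ whose restriction to a general
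hyperplane has dimension at most $k$. To compare them with ours, let $m = n-1$
and $e = a_m - m$. We construct such a space, of dimension $k\mac{m}$ and
degree at most $e+1$, by recursion. Take all polynomials of degree at most $e$.
If $k > \binom{a_m}{m}$, add the space constructed for $n-1$ and
$k - \binom{a_m}{m}$, homogenized to degree $e+1$ with the variable $z_n$. On a
general hyperplane the first part has dimension $\binom{a_m}{m}$. Modulo the
first part, the second restricts as it does to the parallel hyperplane through
the origin, and so adds at most $k - \binom{a_m}{m}$.

Consequently $k\mac{n-1} \leq K_n(k)$. Corollary~\ref{cor:constants} thus
contains the bound $\rank r \leq K_n(K_n(k))$ of \cite{GLV} for hyperplanes,
from which their bounds for smaller $m$ follow by iteration. It also contains
their bound $A \leq K_{a+b} \circ \cdots \circ K_{b+1}(B+1)$.
\end{remark}

\end{document}
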